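\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\ho}{\widehat\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title[Gleason's problem on Reinhardt domains]{Gleason's problem on Reinhardt domains of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Gleason's problem for $H^\infty(\Omega)$ and $A(\Omega)$ on every bounded Reinhardt domain $\Omega\subset\C^n$ with boundary of class $C^{1,\alpha}$, $\alpha>0$. The dimension is arbitrary, and $\Omega$ need not be pseudoconvex or complete. The solution is given by explicit bounded linear operators. We then exhibit a pseudoconvex Reinhardt domain in $\C^3$, with Lipschitz boundary, on which no such operators exist.
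\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the division problem
\begin{equation}\label{gleason}
f(z)-f(p)=\sum_{j=1}^n(z_j-p_j)\,g_j(z),\qquad z\in\Omega,
\end{equation}
on a bounded Reinhardt domain $\Omega\subset\C^n$, that is, a bounded domain invariant under separate rotations of the coordinates. The point $p\in\Omega$ is fixed. The function $f$ belongs to the algebra $H^\infty(\Omega)$ of bounded holomorphic functions, or to the algebra $A(\Omega)$ of holomorphic functions continuous on $\overline\Omega$. \emph{Gleason's problem} asks for a solution $g_1,\dots,g_n$ in the same algebra as $f$.

The question goes back to A.~M.~Gleason \cite{Gl}, who showed that the spectrum of a commutative Banach algebra has an analytic structure near a finitely generated maximal ideal. For convex domains with $C^2$ boundary it was answered by Z.~L.~Leibenzon (see \cite{He}), by means of the formula
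\begin{equation}\label{leib}
g_j(z)=\int_0^1\partial_jf\big(p+s(z-p)\big)\,ds,\qquad \partial_j=\frac{\partial}{\partial z_j}.
\end{equation}
Smoothness of class $C^{1,\alpha}$ suffices for this, by work of M.~Grang\'e \cite{Gr} and of U.~Backlund and A.~F\"allstr\"om \cite{BF1}. Grang\'e also found a convex $C^1$ domain on which the functions \eqref{leib} can be unbounded. O.~Lemmers and J.~Wiegerinck \cite{LW2} extended the method to linearly convex domains of class $C^{1,\alpha}$.

Without convexity, the problem has mostly been treated by integral kernels and by the $\bar\partial$-equation. Strongly pseudoconvex domains are covered by G.~M.~Henkin \cite{He}, N.~Kerzman and A.~Nagel \cite{KN}, and N.~{\O}vrelid \cite{Ov}. In $\C^2$, J.~E.~Forn\ae ss and {\O}vrelid \cite{FO} treated pseudoconvex domains with real-analytic boundary, and A.~Noell \cite{No} those of finite type. An abstract approach through the corona problem, which we do not use, is proposed in \cite{Pa}. On the other hand, there are domains of holomorphy on which the problem has no solution \cite{BF3}.

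\medskip

We now turn to Reinhardt domains. Even when smooth and pseudoconvex, they need not fall into any of these classes. For instance, the boundary may contain an open piece of the Levi-flat hypersurface $|z_1\cdots z_n|=1$. Backlund and F\"allstr\"om \cite{BF2} solved the problem on bounded pseudoconvex Reinhardt domains in $\C^2$ that have $C^2$ boundary and contain the origin. Lemmers and Wiegerinck \cite{LW1} removed the last condition, again in $\C^2$. To our knowledge the case $n\ge3$ has remained open, even for complete pseudoconvex Reinhardt domains with $C^\infty$ boundary.

In this work we replace the segment in \eqref{leib} by logarithmic spirals, which become segments when $\Omega$ is unwound by the exponential map. In general there are infinitely many spirals from $z$ to $p$, one for each determination of the logarithm. Each of them gives a multivalued division formula. We show that its terms grow at most polynomially with the winding, uniformly up to the boundary. We can therefore sum over all determinations against a holomorphic weight, and obtain single-valued bounded functions. The estimate along a single spiral adapts Leibenzon's splitting into transversal and complex tangential derivatives. The descent of bounded holomorphic functions from a covering is a classical device on Riemann surfaces; see F.~Forelli \cite{Fo} and, for its realization by Poincar\'e series, C.~J.~Earle and A.~Marden \cite{EM}. The outcome is as follows.

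\begin{Thm}\label{main}
Let $\Omega\subset\C^n$ be a bounded Reinhardt domain with boundary of class $C^{1,\alpha}$, $0<\alpha\le1$, and let $p\in\Omega$. There are bounded linear operators $G_1,\dots,G_n$ on $H^\infty(\Omega)$, mapping $A(\Omega)$ into itself, such that
\begin{equation}\label{ops}
f-f(p)=\sum_{j=1}^n(z_j-p_j)\,G_jf
\end{equation}
for every $f\in H^\infty(\Omega)$.
\end{Thm}

No pseudoconvexity is assumed here. Some smoothness, however, is necessary for the statement.

\begin{Thm}\label{cone}
Let $D\subset\C^3$ be the bounded pseudoconvex Reinhardt domain, with Lipschitz boundary,
\[
D=\Big\{z\in(\C\setminus\{0\})^3:\ -1<\log|z_1|<-\big(\log^2|z_2|+\log^2|z_3|\big)^{1/2}\Big\}.
\]
For no $p\in D$ do there exist bounded linear operators $G_j:A(D)\to H^\infty(D)$ satisfying \eqref{ops}.
\end{Thm}

Theorem \ref{cone} concerns linear operators only. It does not assert that \eqref{gleason} is unsolvable for some individual function.

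\section{The geometry of $\Omega$ and $\hO$}\label{geom}

In this section and the next two, $\Omega$ is as in Theorem \ref{main}. We write $e_1,\dots,e_n$ for the standard basis, $a\cdot b=\sum a_jb_j$, and $\|f\|=\sup_\Omega|f|$. The expressions $e^v$, $ze^v$ and $\log|z|$ are understood coordinatewise. Open balls are denoted by $B(\cdot,\cdot)$. The letters $c,C$ stand for positive constants that may change from line to line. We set
\[
\beta=\frac{\alpha}{1+\alpha}\in\big(0,\tfrac12\big].
\]

Let $\Omega^*$ be the set of points of $\Omega$ with no zero coordinate. Let $\omega=\{x\in\R^n:e^x\in\Omega\}$, and let $\ho$ be the convex hull of $\omega$. Denote by $J$ the set of indices $j$ such that $\Omega$ meets $\{z_j=0\}$. We define $\hO$ as the set of all $w\in\C^n$ for which there is $y\in\ho$ with
\[
|w_j|\le e^{y_j}\quad(j\in J),\qquad |w_j|=e^{y_j}\quad(j\notin J).
\]
It is a bounded domain containing $\Omega$.

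Recall that a holomorphic function $f$ on $\Omega$ has an absolutely convergent Laurent series, with no negative powers of $z_j$ for $j\in J$; see e.g.\ \cite{JP}. By H\"older's inequality the series converges locally uniformly on $\hO$. We denote the extension by $f$ again. Extending also $1/(f-\lambda)$ for $|\lambda|>\|f\|$, we see that
\begin{equation}\label{sup}
\sup_{\hO}|f|=\|f\|.
\end{equation}

Fix a defining function $\rho\in C^{1,\alpha}(\C^n)$ for $\Omega$, equal to $1$ outside a ball. After averaging, we may suppose that $\rho$ is invariant under rotations of the coordinates. Then the vector
\[
\mu(z)=\big(2z_1\partial_1\rho(z),\dots,2z_n\partial_n\rho(z)\big)
\]
is real. By Taylor's formula there is $A\ge1$ such that
\begin{equation}\label{taylor}
\big|\rho(ze^v)-\rho(z)-\mu(z)\cdot\Re v\big|\le A|v|^{1+\alpha}
\end{equation}
whenever $\dist(z,\Omega)\le1$, $v\in\C^n$ and $|v|\le1$.

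\begin{lem}\label{basic}
There is $c_0\in(0,1)$ such that:
\begin{itemize}
\item[(i)] $|\mu(z)|\ge c_0$ whenever $|\rho(z)|\le c_0$;
\item[(ii)] if $j\notin J$, then $e^{y_j}\ge c_0$ for all $y\in\ho$;
\item[(iii)] if $j\in J$, then $\ho-te_j\subset\ho$ for all $t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
By invariance, $\partial_j\rho$ vanishes on $\{z_j=0\}$. At a boundary point some $\partial_j\rho$ is nonzero, hence so is $z_j$, and therefore $\mu\ne0$ there. Compactness gives (i).

If $z\in\partial\Omega$ and $z_j=0$, then $ze^{-t\mu(z)}\in\Omega$ for small $t>0$ by \eqref{taylor}, so that $j\in J$. Thus for $j\notin J$ the coordinate $y_j$ is bounded below on $\omega$, and hence on $\ho$. This is (ii).

If $j\in J$, then $\omega$ contains a half-line of direction $-e_j$. An open convex set containing a half-line is stable under translation in its direction, which gives (iii).
\end{proof}

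For $z$ with no zero coordinate and $\log|z|\in\ho$, we put
\[
d(z)=\min\big\{1,\ \dist(\log|z|,\partial\ho)\big\}.
\]
This is a concave function of $\log|z|$. The next lemma shows that it controls the Euclidean distance to the boundary, even near the coordinate hyperplanes.

\begin{lem}\label{ball}
We have $B(z,c\,d(z))\subset\hO$. In particular,
\[
|\nabla f(z)|\le C\|f\|/d(z)\qquad\text{for all } f\in H^\infty(\Omega).
\]
\end{lem}

\begin{proof}
For $\eta>0$, let $\Phi_\eta:\R^n\to\R^n$ replace $y_j$ by $\log(e^{y_j}+\eta)$ for $j\in J$, leaving the other coordinates unchanged. Set $E(y)=\dist(y,\ho)$. We claim that, for some $C_1$ and all small $\eta$,
\begin{equation}\label{claim}
E(\Phi_\eta(y))\le C_1\eta\qquad\text{for all }y\in\ho .
\end{equation}
The function $E$ is convex, and by Lemma \ref{basic}(iii) it is nondecreasing in $y_j$ for $j\in J$. Hence $E\circ\Phi_\eta$ is convex, and it suffices to consider $y\in\omega$.

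The point $w=e^{\Phi_\eta(y)}$ then satisfies $\rho(w)\le C\eta$. If $\rho(w)<0$ there is nothing to prove. Otherwise $|\mu(w)|\ge c_0$. Taking $v=-C_1\eta\,\mu(w)/|\mu(w)|$ in \eqref{taylor}, we get
\[
\rho(we^v)\le C\eta-c_0C_1\eta+A(C_1\eta)^{1+\alpha}<0
\]
if $C_1=2C/c_0$ and $\eta$ is small. This proves \eqref{claim}.

Now let $x=\log|z|$, $t=d(z)$ and $\eta=c't$, with $c'$ a small constant. For real $v$ with $|v|<t$ we have $x+v\in\ho$ and $e^{v_j}<3$. By monotonicity and \eqref{claim},
\[
E(\Phi_\eta(x)+v)\le E(\Phi_{3\eta}(x+v))\le 3C_1\eta<t/4 .
\]
It follows that $B(\Phi_\eta(x),t/2)\subset\ho$. Indeed, if a point of this ball were not in $\ho$, we could move it by $t/4$ along the outer normal of a separating hyperplane and contradict the last inequality.

Finally, let $|w-z|<ct$ with $c$ small. For $j\in J$ we have $|w_j|\le|z_j|+\eta$. For $j\notin J$, Lemma \ref{basic}(ii) gives $\big|\log|w_j|-x_j\big|<t/(2n)$. Hence $w\in\hO$. The gradient bound follows from \eqref{sup} and Cauchy's inequalities.
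\end{proof}

Since $\omega$ need not be convex, its tangent planes need not support $\ho$. They almost do so at the points close to $\partial\ho$, and these are the only points that will matter.

\begin{lem}\label{support}
There is $c_1\in(0,1)$ with the following property. If $z\in\Omega^*$ and $d(z)\le c_1$, then $|\mu(z)|\ge c_0$ and, with $x=\log|z|$ and $\nu=\mu(z)/|\mu(z)|$,
\[
\nu\cdot(y-x)\le C\,d(z)^\beta\,(1+|y-x|)\qquad\text{for all }y\in\ho .
\]
\end{lem}

\begin{proof}
If $\rho(z)<-c_0$, then \eqref{taylor} bounds $d(z)$ from below. Thus for $c_1$ small we have $|\rho(z)|\le c_0$, and hence $|\mu(z)|\ge c_0$.

There is a unit vector $a$ such that $a\cdot(y-x)\le d(z)$ for all $y\in\ho$. It suffices to show that $\theta=|a-\nu|$ is at most $Cd(z)^\beta$. Assume $\theta>0$ and set
\[
\eps=\Big(\frac{c_0\theta}{2A}\Big)^{1/\alpha}\le1,\qquad v=\eps\,\frac{a-\nu}{\theta}.
\]
Then $a\cdot v=-\nu\cdot v=\eps\theta/2$. By \eqref{taylor},
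\[
\rho(ze^v)\le\rho(z)-c_0\eps\theta/2+A\eps^{1+\alpha}=\rho(z)<0 .
\]
So $x+v\in\omega$, and therefore $\eps\theta/2\le d(z)$. This says that $\theta^{1/\beta}\le Cd(z)$.
\end{proof}

\section{Integration along logarithmic spirals}\label{spirals}

Fix $r\in(0,1]$; constants may now depend on $r$. We call a pair $(z,V)\in\Omega^*\times\C^n$ \emph{admissible} if
\[
B(\log|z|+\Re V,\,r)\subset\ho .
\]
The spiral $\gamma(s)=ze^{sV}$, $0\le s\le1$, then lies in $\hO$, and by concavity
\begin{equation}\label{concave}
d(\gamma(s))\ge(1-s)\,d(z)+sr .
\end{equation}
For $f\in H^\infty(\Omega)$ we define
\[
I_jf(z,V)=\int_0^1e^{sV_j}\,\partial_jf(ze^{sV})\,ds .
\]
This is holomorphic in $(z,V)$ near each admissible pair, and
\begin{equation}\label{ftc}
f(ze^V)-f(z)=\sum_{j=1}^nV_j\,z_j\,I_jf(z,V).
\end{equation}

\begin{prop}\label{estimate}
For all admissible pairs and all $f\in H^\infty(\Omega)$,
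\begin{equation}\label{bound}
|I_jf(z,V)|\le C\,(1+|V|)^{1/\beta}\,\big(1+e^{\Re V_j}\big)\,\|f\| .
\end{equation}
If $f\in A(\Omega)$, then $I_jf$ is uniformly continuous on every set of admissible pairs on which $V$ is bounded.
\end{prop}

\begin{proof}
Assume $\|f\|\le1$. Let $R$ be any number with $R\ge1+|V|$, and put $\tau=\kappa R^{-1/\beta}$. The constant $\kappa\le\min\{r,c_1\}$ will be taken small, independently of $z$, $V$, $R$ and $f$. Note that $\tau R\le1$. By Lemma \ref{ball} and \eqref{concave},
\begin{equation}\label{crude}
|\nabla f(\gamma(s))|\le C/s .
\end{equation}
Hence the integral over $[\tau,1]$ is at most $C(1+e^{\Re V_j})/\tau$. It remains to estimate the integral over $[0,\eps]$ for $0<\eps\le\tau$. We distinguish two cases.

Suppose first that $d(z)\ge\tau$. Then $d(\gamma(s))\ge\tau$ for all $s$, so that
\begin{equation}\label{case1}
\Big|\int_0^\eps e^{sV_j}\partial_jf(\gamma(s))\,ds\Big|\le C\eps/\tau .
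\end{equation}

Suppose next that $d(z)<\tau$. We apply Lemma \ref{support} with $y=x+\Re V+r\nu/2$ and find that
\[
\nu\cdot\Re V+r/2\le CR\tau^\beta=C\kappa^\beta .
\]
For $\kappa$ small this gives $\mu(z)\cdot\Re V\le-b$, where $b=c_0r/4$. Thus the spiral starts out transversally to the boundary.

Put $\ell(w)=2\sum_i\partial_i\rho(z)w_i$ and $X=\gamma'(0)$. We have $|X|\le CR$ and $\ell(X)=\mu(z)\cdot V$, so $\Re\ell(X)\le-b$. With $a=\ell(e_j)/\ell(X)$ we can write
\begin{equation}\label{split}
e_j=aX+u,\qquad\text{where}\quad |a|\le C,\quad \ell(u)=0,\quad |u|\le CR .
\end{equation}
Let $0<s\le\tau$, and let $w$ satisfy $\ell(w)=0$. Since $\gamma(s)=z+sX+O(s^2R^2)$ and $\rho(z)<0$, Taylor's formula yields
\[
\rho(\gamma(s)+w)<-bs+C(sR)^{1+\alpha}+C|w|^{1+\alpha}.
\]
Here $(sR)^{1+\alpha}\le\kappa^\alpha s$. Hence, for $\kappa$ small, $\gamma(s)+w\in\Omega$ whenever $|w|\le cs^{1/(1+\alpha)}=cs^{1-\beta}$. In particular $\gamma(s)\in\Omega$, and Cauchy's inequality in the direction $u$ gives
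\[
|u\cdot\nabla f(\gamma(s))|\le CRs^{\beta-1}.
\]
Moreover $|\gamma'(s)-X|\le CsR^2$ and $|e^{sV_j}-1|\le CsR$. Combining these bounds with \eqref{crude} and \eqref{split}, we obtain
\[
e^{sV_j}\partial_jf(\gamma(s))=a\,(f\circ\gamma)'(s)+O(R^2s^{\beta-1}).
\]
Therefore
\begin{equation}\label{case2}
\Big|\int_0^\eps e^{sV_j}\partial_jf(\gamma(s))\,ds\Big|\le C\,|f(\gamma(\eps))-f(z)|+CR^2\eps^\beta .
\end{equation}
Taking $R=1+|V|$ and $\eps=\tau$ in \eqref{case1} and \eqref{case2}, and recalling that $1/\beta\ge2$, we get \eqref{bound}.

Now let $f\in A(\Omega)$, fix $R$, and consider all admissible pairs with $1+|V|\le R$. The right-hand sides of \eqref{case1} and \eqref{case2} tend to $0$ with $\eps$, uniformly in the pair. For fixed $\eps$, the points $\gamma(s)$ with $\eps\le s\le1$ stay in a compact subset of $\hO$, by \eqref{concave} and Lemma \ref{ball}. The integral over $[\eps,1]$ is therefore uniformly continuous in $(z,V)$. So is its uniform limit $I_jf$.
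\end{proof}

\section{From the spirals back to $\Omega$}\label{descent}

Fix $p\in\Omega$, and set $P=\{j:p_j\ne0\}$ and $Q=\{j:p_j=0\}$. Choose a ball $U\Subset\Omega$ centered at $p$. Define the affine map $\Pi$ by
\[
\Pi(z)_j=p_j\quad(j\in P),\qquad \Pi(z)_j=e^{-L}z_j\quad(j\in Q),
\]
where $L>0$ is so large that $\Pi(\overline\Omega)\subset U$. From now on constants may depend on $p$.

For $z\in\Omega^*$ we consider the set
\[
\Lambda(z)=\big\{\zeta\in\C^P:\ e^{\zeta_j}=z_j/p_j\ \text{ for all } j\in P\big\},
\]
a translate of the lattice $(2\pi i\Z)^P$. If $P$ is empty, it is a single point, and empty products below equal $1$. The real parts $\Re\zeta_j$ are bounded above, independently of $z$.

To $\zeta\in\Lambda(z)$ we associate the vector $V(\zeta)$ with coordinates $-\zeta_j$ for $j\in P$ and $-L$ for $j\in Q$. Then $ze^{V(\zeta)}=\Pi(z)\in U$. Choose $r\in(0,1]$ such that $we^v\in\Omega$ for all $w\in U$ and $|v|<r$. With this $r$, all the pairs $(z,V(\zeta))$ are admissible, and \eqref{ftc} becomes
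\begin{equation}\label{multi}
f(z)-f(\Pi(z))=\sum_{j\in P}\zeta_j\,z_j\,I_jf(z,V(\zeta))+L\sum_{j\in Q}z_j\,I_jf(z,V(\zeta)).
\end{equation}
The left-hand side does not depend on $\zeta$, and we are going to sum this identity over $\Lambda(z)$.

Let $\phi(t)=(e^t-1)/t$, an entire function. Fix an integer $M\ge3+1/\beta$, and set
\[
W(\zeta)=\prod_{i\in P}\phi(\zeta_i)^M,\qquad
W_j(\zeta)=\frac{\phi(\zeta_j)^{M-1}}{p_j}\prod_{i\in P\setminus\{j\}}\phi(\zeta_i)^M\quad(j\in P).
\]
For $\zeta\in\Lambda(z)$ we have $z_j-p_j=p_j\zeta_j\phi(\zeta_j)$, so that
\begin{equation}\label{weight}
\zeta_jW(\zeta)=(z_j-p_j)\,W_j(\zeta).
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{phi}
|\phi(t)|\le C\,\frac{1+e^{\Re t}}{1+|t|},\qquad
\sum_{e^t=w,\ |t|\ge T}\frac1{(1+|t|)^2}\le\frac C{1+T},
\end{equation}
where $C$ is independent of $t\in\C$, $w\ne0$ and $T\ge0$.

\begin{lem}\label{theta}
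The function $\Theta(z)=\sum_{\zeta\in\Lambda(z)}W(\zeta)$ is a polynomial, and $\Theta(p)=1$.
\end{lem}

\begin{proof}
We have $\Theta(z)=\prod_{j\in P}\vartheta(z_j/p_j)$, where $\vartheta(w)=\sum_{e^t=w}\phi(t)^M$. By \eqref{phi}, $\vartheta$ is holomorphic on $\C\setminus\{0\}$ and $|\vartheta(w)|\le C(1+|w|)^M$. Hence it is a polynomial. Since $\phi(0)=1$ and $\phi$ vanishes at the other points of $2\pi i\Z$, we get $\vartheta(1)=1$.
\end{proof}

\begin{prop}\label{series}
The formulas
\begin{align*}
H_jf(z)&=\sum_{\zeta\in\Lambda(z)}W_j(\zeta)\,z_j\,I_jf(z,V(\zeta))&&(j\in P),\\
H_jf(z)&=L\sum_{\zeta\in\Lambda(z)}W(\zeta)\,I_jf(z,V(\zeta))&&(j\in Q)
\end{align*}
define bounded linear operators on $H^\infty(\Omega)$ that preserve $A(\Omega)$. They satisfy
\begin{equation}\label{almost}
\Theta\cdot(f-f\circ\Pi)=\sum_{j=1}^n(z_j-p_j)\,H_jf .
\end{equation}
\end{prop}

\begin{proof}
For $j\in P$ we have $|z_j|(1+e^{\Re V_j})=|z_j|+|p_j|\le C$, and for $j\in Q$ we have $e^{\Re V_j}\le1$. Also $1+|V(\zeta)|\le C\prod_{i\in P}(1+|\zeta_i|)$. By \eqref{bound} and \eqref{phi}, each term of each series is at most
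\[
C\|f\|\prod_{i\in P}(1+|\zeta_i|)^{1/\beta+1-M}\le C\|f\|\prod_{i\in P}(1+|\zeta_i|)^{-2}.
\]
Hence $|H_jf|\le C\|f\|$ on $\Omega^*$. Moreover, the terms with $|\zeta|\ge T$ contribute at most $C\|f\|/T$, uniformly in $z$.

Locally on $\Omega^*$ the points of $\Lambda(z)$ are holomorphic functions of $z$. So $H_jf$ is holomorphic on $\Omega^*$, and it extends to $\Omega$ by Riemann's removable singularity theorem. To obtain \eqref{almost}, multiply \eqref{multi} by $W(\zeta)$, use \eqref{weight}, and sum over $\Lambda(z)$.

Let now $f\in A(\Omega)$. Insert in the series a continuous, compactly supported factor $\chi(\zeta)$, with $0\le\chi\le1$ and $\chi=1$ for $|\zeta|\le T$. The new sum has a bounded number of nonzero terms. It vanishes unless $|z_i|\ge c_T>0$ for all $i\in P$, and in this region nearby points $z$ have nearby lattices $\Lambda(z)$. By Proposition \ref{estimate}, the new sum is therefore uniformly continuous on $\Omega^*$. It converges uniformly to $H_jf$ as $T\to\infty$. Thus $H_jf$ is uniformly continuous on $\Omega^*$, which is dense in $\overline\Omega$, and so $H_jf\in A(\Omega)$.
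\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{theta} there are polynomials $q_j$ with $1-\Theta=\sum_j(z_j-p_j)q_j$. Set $K_jf=0$ for $j\in P$, and
\[
K_jf(z)=e^{-L}\int_0^1\partial_jf\big(p+s(\Pi(z)-p)\big)\,ds\qquad(j\in Q).
\]
Then $f\circ\Pi-f(p)=\sum_j(z_j-p_j)K_jf$. Since $\Pi(\overline\Omega)\subset U\Subset\Omega$, the maps $K_j$ and $f\mapsto f\circ\Pi$ are bounded from $H^\infty(\Omega)$ to $A(\Omega)$. By Proposition \ref{series}, the operators
\[
G_jf=H_jf+q_j\,(f-f\circ\Pi)+K_jf
\]
have all the required properties.
\end{proof}

\begin{cor}
Let $\Omega$ be as in Theorem \ref{main}, let $p\in\Omega$, and let $\mathcal B$ denote $H^\infty(\Omega)$ or $A(\Omega)$.
\begin{itemize}
\item[(i)] The ideal of functions in $\mathcal B$ vanishing to order at least $k$ at $p$ is generated by the monomials of degree $k$ in $z-p$.
\item[(ii)] Evaluation at $p$ is the only character of $\mathcal B$ that sends each $z_j$ to $p_j$.
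\end{itemize}
\end{cor}

\begin{proof}
Iterating \eqref{ops}, we write $f$ as its Taylor polynomial of degree $k-1$ plus a combination of these monomials with coefficients in $\mathcal B$. This gives (i). For (ii), apply the character to \eqref{ops}.
\end{proof}

\section{The Reinhardt domain over a circular cone}\label{sharp}

The logarithmic image of the domain $D$ of Theorem \ref{cone} is the bounded convex set
\[
\omega_D=\{(x_1,x')\in\R\times\R^2:\ -1<x_1<-|x'|\}.
\]
Its vertex corresponds to the torus $\T^3\subset\partial D$, whose identity element we denote by $\mathbf 1$. Let $\Gamma=\{(m_1,m')\in\Z\times\Z^2:m_1\ge|m'|\}$. If $f$ is a finite linear combination of monomials $z^m$ with $m\in\Gamma$, then
\begin{equation}\label{torus}
\sup_D|f|=\max_{\T^3}|f| .
\end{equation}
Indeed, $m\cdot x\le0$ for $m\in\Gamma$ and $x\in\omega_D$. For $t\in\T^3$ the function $\lambda\mapsto f(te^{\lambda x})$ is thus bounded on the right half-plane, and the Phragm\'en--Lindel\"of principle applies.

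For a unit vector $u\in\R^2$ and $s\ge0$ we set
\[
\xi_u=(1,u),\qquad m_u(s)=\lfloor s\xi_u\rfloor+3e_1\in\Gamma,
\]
the integer part being taken coordinatewise. We need a variant of the classical formula that recovers an atom of a measure as a mean of its Fourier coefficients.

\begin{lem}\label{wiener}
Let $\sigma$ be a complex Borel measure on $\T^3$. For almost every $u$,
\[
\lim_{S\to\infty}\frac1S\int_0^S\int_{\T^3}t^{m_u(s)}\,d\sigma(t)\,ds=\sigma(\{\mathbf 1\}).
\]
\end{lem}

\begin{proof}
Fix $t=e^{i\theta}\ne\mathbf 1$. None of the vectors $\theta+2\pi l$, $l\in\Z^3$, is zero. Hence, for all but countably many $u$, the coordinates of $\xi_u$ and all the numbers $\xi_u\cdot(\theta+2\pi l)$ are nonzero. For such $u$, write
\[
t^{m_u(s)}=e^{3i\theta_1}e^{is\xi_u\cdot\theta}\prod_{k=1}^3\psi_k\big(s(\xi_u)_k\big),\qquad\psi_k(y)=e^{-i\theta_k(y-\lfloor y\rfloor)}.
\]
Each $\psi_k$ has period $1$. Its Fej\'er means are bounded by $1$ and converge to it in $L^1(0,1)$. If we replace the $\psi_k$ by Fej\'er means, the right-hand side becomes a finite sum of exponentials in $s$ with nonzero frequencies. It follows that the mean of $t^{m_u(s)}$ over $[0,S]$ tends to $0$.

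By Fubini's theorem, for almost every $u$ this holds for $|\sigma|$-almost every $t\ne\mathbf 1$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Suppose that such operators exist. For $m\in\Gamma$, expand
\[
G_j(z^m)=\sum_{k\in\Z^3}c_j(m,k)\,z^{m+k}.
\]
Since $|z^m|\le1$ on $D$, Cauchy's inequalities give
\begin{equation}\label{cauchy}
|c_j(m,k)|\,e^{(m+k)\cdot x}\le C\qquad(x\in\overline{\omega_D}),
\end{equation}
with $C$ independent of $m$, $k$ and $x$. Comparing coefficients in \eqref{ops}, we find that
\begin{equation}\label{coeff}
\sum_{j=1}^3\big(c_j(m,k-e_j)-p_j\,c_j(m,k)\big)=\delta_{k,0}\qquad\text{if } m+k\ne0 .
\end{equation}

Let $f=\sum_{m\in\Gamma}a_mz^m$ be a finite sum, and put $f_t(z)=f(tz)$. With $dt$ the normalized Haar measure,
\[
\int_{\T^3}t^k\,(G_jf_t)(t^{-1}z)\,dt=\sum_m a_m\,c_j(m,k)\,z^{m+k}.
\]
By \eqref{torus}, this Laurent polynomial is bounded by $C\max_{\T^3}|f|$ on $D$, and hence also at $z=\mathbf 1$. The Hahn--Banach theorem now provides measures $\sigma_{j,k}$ on $\T^3$ such that
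\[
c_j(m,k)=\int_{\T^3} t^m\,d\sigma_{j,k}(t)\qquad(m\in\Gamma).
\]
Set $b_j(k)=\sigma_{j,k}(\{\mathbf 1\})$. By Lemma \ref{wiener}, for almost every $u$ and for all $j$ and $k$, the mean of $c_j(m_u(s),k)$ over $[0,S]$ tends to $b_j(k)$. This limit does not depend on $u$.

Consider the points $x=\lambda(-1,u)$, $0\le\lambda\le1$, which form a generator of the cone. They satisfy $\xi_u\cdot x=0$, so $|m_u(s)\cdot x|$ is bounded by an absolute constant. Averaging \eqref{cauchy}, we obtain
\[
|b_j(k)|\,e^{k\cdot x}\le C
\]
on almost every generator, with $C$ independent of $u$ and $k$. By continuity and convexity, the same bound holds on all of $\overline{\omega_D}$. Hence the series $B_j(z)=\sum_kb_j(k)z^k$ converge locally uniformly on $D$. Averaging \eqref{coeff} in the same way, we conclude that $\sum_j(z_j-p_j)B_j=1$ on $D$. This is impossible at $z=p$.
\end{proof}

\section{Concluding Remarks}

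Our proof of Theorem \ref{main} uses no solution of the $\bar\partial$-equation. The rotational symmetry supplies instead the convex set $\ho$, and with it a holomorphic family of paths that leave the boundary transversally. A general smoothly bounded pseudoconvex domain offers no evident substitute for these paths, and the present method does not settle Gleason's problem for such domains.

Within the class of Reinhardt domains, two questions are left undecided. The first is whether Theorem \ref{main} holds for boundaries of class $C^1$. The second is whether \eqref{gleason} has a bounded solution for each $f\in H^\infty(D)$. By Theorem \ref{cone}, such solutions could not be chosen by a bounded linear operator.

\end{document}
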